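\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\mathord{\restriction}}

\title[Compact projective condensed abelian groups]{Infinitary combinatorics and \\ compact projective condensed abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
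The free condensed abelian group $\Z[E]$ on an extremally disconnected compact Hausdorff space $E$ is compact projective. Clausen and Scholze asked whether every compact projective condensed abelian group is of this form. We show in $\mathsf{ZFC}$ that the answer is no, and we determine the cardinal at which counterexamples appear. Every direct summand of $\Z[\beta\N]$ is isomorphic to some $\Z^k$ or to $\Z[\beta\N]$, whereas $\Z[\beta\omega_1]$ has $2^{\cc}$ pairwise nonisomorphic summands which are not isomorphic to any $\Z[E]$. The construction works over every nonzero coefficient ring. The Banach space dual to each of our examples is isomorphic to $\ell_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the compact projective objects of the category $\mathsf{Cond(Ab)}$ of condensed abelian groups. These objects generate the category, and its homological algebra is built from them. Write $\ED$ for the category of extremally disconnected compact Hausdorff spaces, and call a condensed abelian group \emph{$\ED$-free} if it is isomorphic to $\Z[E]$ for some $E\in\ED$. The compact projectives are the direct summands of the $\ED$-free groups \cite[\S 11]{CS2}. Equivalently, they are the summands of the groups $\Z[\beta I]$, where $\beta I$ is the \v{C}ech--Stone compactification of a discrete set $I$.

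For ordinary abelian groups, the passage to summands adds nothing: a summand of $\Z^k$ is again free. The same holds for condensed sets, since $\ED$ is closed under retracts. Clausen and Scholze asked whether it also holds for condensed abelian groups, that is, \emph{whether every compact projective condensed abelian group is $\ED$-free} \cite[Question 3.6]{CS3}. Bergfalk and Lambie-Hanson repeat the question at the end of their study of products of compact projectives \cite[\S 5]{BLH}. Our main theorem answers it and identifies the exact threshold at which the answer changes. Here $\cc=2^{\aleph_0}$, and all of our results are theorems of $\mathsf{ZFC}$.

\begin{thma}
For a set $I$, every direct summand of $\Z[\beta I]$ is $\ED$-free if and only if $I$ is countable. More precisely:
\begin{enumerate}
\item every direct summand of $\Z[\beta\N]$ is isomorphic either to $\Z^k$ for some $k<\omega$ or to $\Z[\beta\N]$;
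\item $\Z[\beta\omega_1]$ has $2^{\cc}$ pairwise nonisomorphic direct summands which are not $\ED$-free.
\end{enumerate}
\end{thma}

The groups in clause (2) have the form $\Z[S]/\Z[T]$, where $T$ is a nowhere dense retract of an $\ED$ space $S$. If such a group were isomorphic to $\Z[E]$, then finitely many continuous images of $E$ would cover $S\setminus T$, and by compactness they would cover $T$ as well. A piece of $T$ would therefore survive in the quotient. To prevent this, we arrange that no compact open part of $S\setminus T$ can account for such a piece. Call a retract $T$ of $S$ \emph{secluded} if it is nonempty and nowhere dense and if, for every clopen $V\subseteq S$ disjoint from $T$, the image of every continuous map $V\to T$ has empty interior in $T$.

\begin{thmb}
There is a ccc space $S\in\ED$, of weight at most $\cc$ and density at most $\aleph_1$, which has a secluded retract $T$.
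\end{thmb}

The resulting failure of freeness is not repaired by changing coefficients or by taking direct sums. It does disappear on passing to Banach spaces.

\begin{thmc}
The spaces $S$ and $T$ constructed for Theorem B have the following properties.
\begin{enumerate}
\item For every nonzero ring $\Lambda$, the condensed $\Lambda$-module $\Lambda[S]/\Lambda[T]$ is compact projective, and no nonzero direct sum of copies of it is isomorphic to a direct sum of modules $\Lambda[E]$ with $E\in\ED$.
\item The Banach space $\mathrm{Hom}(\Z[S]/\Z[T],\R)=\{f\in C(S)\mid f|_T=0\}$ is isomorphic to $\ell_\infty=\mathrm{Hom}(\Z[\beta\N],\R)$.
\end{enumerate}
\end{thmc}

Clause (2) deserves a comment, since Banach spaces have been a principal route to questions about condensed projectives. Clausen and Scholze use them to show that $\Z[\beta\N\times\beta\N]$ is not projective \cite[Appendix to III]{CS3}, and the same connection motivates the work of Lambie-Hanson and Schrittesser on the injective dimension of $c_0$ \cite{LHS}. The question treated here likewise has a classical counterpart, namely whether every injective Banach space is isomorphic to $C(E)$ for some $E\in\ED$ (see \cite{Aviles}). By clause (2), our examples cannot be distinguished from $\Z[\beta\N]$ by this route.

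Several earlier ideas enter the proofs. Theorem A(1) is an integral analogue of Lindenstrauss's theorem that $\ell_\infty$ is prime \cite{Lindenstrauss}, and its proof ends with Pe\l czy\'nski's decomposition method \cite{Pelczynski}. Ccc Boolean algebras of topological density $\aleph_1$ were constructed in $\mathsf{ZFC}$ by Rabus and Shelah \cite{RabusShelah}; see also \cite{Soukup}. We need continuum many such objects which are mutually independent. To obtain them we combine two devices. The first is the classical diagonal argument, going back to Kurepa, that trees such as that of the injective sequences of integers are not special (see \cite{Todorcevic}). The second is the use of widely separated rates of growth to make forcing notions independent, as in \cite{GoldsternShelah, OsugaKamo}. Attaching independent invariants to the elements of a Boolean algebra is familiar from constructions of rigid algebras such as \cite{Shelah}. Finally, the use of intersection numbers in Theorem C(2) follows \cite{Kelley, MagerlNamioka}.

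The paper is organized as follows. Section \ref{sec:algebra} contains the algebra: it proves Theorem A(1) and shows that secluded retracts yield counterexamples. It requires only the definitions in \cite[I--II]{CS1}. Section \ref{sec:combinatorics} is purely combinatorial and may be read on its own. Section \ref{sec:construction} builds $S$ and $T$ and completes the proofs; there we use the Boolean completions of partial orders, but no generic extensions. We close with two questions.

Our notation is mostly standard. We identify a natural number with the set of its predecessors, a compact Hausdorff space with its condensed image, and an element of a Boolean algebra with the corresponding clopen subset of its Stone space. For sequences $t$ and $u$, we write $t\sqsubseteq u$ if $t$ is an initial segment of $u$, possibly all of it. Rings are unital and discrete. We use throughout Gleason's theorem that the $\ED$ spaces are exactly the projective compact Hausdorff spaces \cite{Gleason}.

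\section{The modules $\Lambda[E]$ and their summands}
\label{sec:algebra}

\subsection{Morphisms of free condensed modules}

Fix a ring $\Lambda$. For a profinite set $X$, the condensed module $\Lambda[X]$ is the sheafification of $Y\mapsto\bigoplus_{\mathrm{Cont}(Y,X)}\Lambda$, and $\mathrm{Hom}(\Lambda[X],M)=M(X)$ for every condensed $\Lambda$-module $M$. The underlying module $\Lambda[X](*)$ is free on the symbols $[x]$ for $x\in X$. We use the same letter for a morphism and for the map it induces on underlying modules. When $\Lambda=\Z$, call a family of elements of $\Z[X](*)$ \emph{bounded} if the sums of the absolute values of their coefficients are bounded.

\begin{lemma}
\label{lem:morphisms}
Let $E\in\ED$ and let $X$ be a nonempty profinite set.
\begin{enumerate}
\item Every morphism $\varphi:\Lambda[E]\to\Lambda[X]$ is given by a formula
\[\varphi[x]=\sum_{j<k}\lambda_j(x)[f_j(x)]\qquad(x\in E),\]
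where $k<\omega$, the $\lambda_j:E\to\Lambda$ are locally constant, and the $f_j:E\to X$ are continuous. Every such formula defines a morphism.
\item If $\varphi[x]=0$ for a dense set of $x\in E$, then $\varphi=0$.
\item The map $\varphi\mapsto\langle\varphi[i]\mid i\in I\rangle$ is a bijection from $\mathrm{Hom}(\Z[\beta I],\Z[X])$ to the set of bounded $I$-indexed families in $\Z[X](*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $\Lambda[X]$ over $E$ is a finite linear combination of continuous maps on each member of some finite cover of $E$. Since $E$ is projective, this cover is refined by a finite clopen partition. Extend the maps from each piece to $E$ by a constant, and their coefficients by zero. This gives the formula in (1), and the converse follows by gluing.

For (2), we may pass to a clopen piece and assume that the section is $\sum_{j<k}\lambda_jf_j$ with each $\lambda_j$ constant. Consider the partitions $\Pi$ of $k$ on each of whose blocks the $\lambda_j$ sum to zero. Let $E_\Pi$ be the closed set of those $x$ for which $j\mapsto f_j(x)$ is constant on each block of $\Pi$. The union of the finitely many sets $E_\Pi$ is dense, hence equal to $E$. They thus form a cover on whose members the section vanishes.

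In (3), boundedness follows from (1) and injectivity from (2). A bounded family can be written as $\sum_{j<k}\lambda_j(i)[f_j(i)]$ with $\lambda_j:I\to\{-1,0,1\}$ and $f_j:I\to X$, and these functions extend continuously to $\beta I$.
\end{proof}

We will call the maps $f_j$ of a formula as in (1) the \emph{constituents} of $\varphi$.

\subsection{The summands of $\Z[\beta\N]$}

\begin{proof}[Proof of Theorem A(1)]
Let $F=\Z[\beta\N]$, let $P$ be the image of an idempotent $e:F\to F$, and let $v_n=e[n]$ for $n\in\N$. Suppose first that the supports of the $v_n$ lie in a single finite set $Y$. By Lemma \ref{lem:morphisms}(3), $e$ factors through $\Z[Y]$. Then $P$ is a summand of $\Z^Y$ and hence is isomorphic to some $\Z^k$.

Suppose then that there is no such $Y$. We first show that $F$ is a summand of $P$. The $v_n$ form a bounded family with infinitely many distinct supports. Hence infinitely many of them have distinct supports forming a $\Delta$-system and agree on its root. Take differences of disjoint pairs of these, and divide each difference by the greatest common divisor of its coefficients. As $F(*)$ is torsion-free, the result is a bounded sequence $\langle w_n\mid n\in\N\rangle$ such that $ew_n=w_n$, the coefficients of $w_n$ have greatest common divisor $1$, and the supports $Y_n$ of the $w_n$ are pairwise disjoint.

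After passing to a subsequence, we may assume that the $Y_n$ have pairwise disjoint clopen neighborhoods $U_n$. To see this, list the $Y_n$ as tuples of a fixed length, allowing repetitions, and let $Y_\infty$ be the set of entries of their limit along a nonprincipal ultrafilter. All but finitely many $Y_n$ miss $Y_\infty$, and any clopen set which misses $Y_\infty$ misses infinitely many $Y_n$. So we may choose the subsequence and the neighborhoods recursively, keeping each neighborhood disjoint from $Y_\infty$.

By B\'ezout's identity there are locally constant functions $\theta_n:U_n\to\Z$ whose linear extensions satisfy $\theta_n(w_n)=1$. Only finitely many lists of coefficients occur among the $w_n$, so we may take the $\theta_n$ to be uniformly bounded. Using Lemma \ref{lem:morphisms}(3), define $\varphi,\psi:F\to F$ on $\N$ by
\[
\varphi[n]=w_n,\qquad
\psi[m]=\begin{cases}\theta_n(m)[n]&\text{if }m\in U_n,\\ 0&\text{if }m\notin\bigcup_nU_n.\end{cases}
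\]
By Lemma \ref{lem:morphisms}(2), $\psi[x]=\theta_n(x)[n]$ for all $x\in U_n$, so $\psi(w_n)=[n]$. Hence $\psi\varphi=1$ and $e\varphi=\varphi$, and therefore $P\cong F\oplus P'$ for some $P'$.

We next show that $F\cong F\oplus P$. Let $G=\Z[\beta(\N\times\N)]\cong F$. Let $\iota_k:F\to G$ be induced by $n\mapsto(k,n)$, and put $\iota_{-1}=0$. Lemma \ref{lem:morphisms}(3) provides unique endomorphisms $a$ and $b$ of $G$ such that, for all $k\in\N$,
\[a\iota_k=\iota_k(1-e)+\iota_{k+1}e,\qquad b\iota_k=\iota_k(1-e)+\iota_{k-1}e.\]
Then $ba=1$. Moreover $(1-ab)\iota_0=\iota_0e$ and $(1-ab)\iota_k=0$ for $k>0$, so the image of the idempotent $1-ab$ is $\iota_0P$. Thus $G\cong G\oplus P$. Since also $F\cong F\oplus F$, we conclude that
\[P\cong F\oplus P'\cong F\oplus F\oplus P'\cong F\oplus P\cong F.\qedhere\]
\end{proof}

\subsection{Quotients by secluded retracts}

In this subsection $\Lambda$ is a nonzero ring, $S\in\ED$, and $r:S\to T$ is a retraction onto a nonempty nowhere dense subspace. Note that $T\in\ED$. The module $P=\Lambda[S]/\Lambda[T]$ is isomorphic to the image of the idempotent $[x]\mapsto[x]-[r(x)]$ of $\Lambda[S]$, so it is compact projective.

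\begin{lemma}
\label{lem:covering}
If $E\in\ED$ and $P$ is a summand of $\Lambda[E]$, then the image of some continuous $h:E\to T$ has nonempty interior in $T$.
\end{lemma}

\begin{proof}
There is a morphism $\Lambda[E]\to\Lambda[S]$ whose image on underlying modules contains every $[x]-[r(x)]$. Each $x\in S\setminus T$ lies in the support of such an element, and hence in the image of one of the finitely many constituents $f_j$. These images are closed and $S\setminus T$ is dense, so they cover $S$. The closed sets $rf_j(E)$ therefore cover $T$, and one of them has nonempty interior.
\end{proof}

\begin{proposition}
\label{prop:secluded}
If $T$ is secluded, then there are no $E\in\ED$ and $m<\omega$ such that $P$ is a summand of $\Lambda[E]$ and $\Lambda[E]$ is a summand of $P^m$.
\end{proposition}

\begin{proof}
Suppose otherwise. Take $h$ as in Lemma \ref{lem:covering} and a nonempty clopen subset $T_0$ of $T$ contained in $h(E)$. The surjection $h^{-1}(T_0)\to T_0$ splits, so $\Lambda[T_0]$ is a summand of $\Lambda[E]$ and hence of $P^m$. There are consequently morphisms
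\[a_l:\Lambda[T_0]\to\Lambda[S],\qquad b_l:\Lambda[S]\to\Lambda[T_0]\qquad(l<m)\]
such that $\sum_lb_la_l=1$ and each $b_l$ vanishes on $\Lambda[T]$.

Let $f$ range over the constituents of the $a_l$, and $g$ over those of the $b_l$. For $y\in T_0$, the element $[y]$ is a linear combination of the elements $b_l[f(y)]$, and those with $f(y)\in T$ are zero. Hence $T_0$ is the union of the finitely many locally closed sets
\[\{y\in T_0\mid f(y)\notin T\text{ and }gf(y)=y\}.\]
One of these is somewhere dense in $T_0$. Being locally closed, it contains a nonempty clopen subset $T_1$ of $T_0$. For the corresponding $f$ and $g$, the compact set $f(T_1)$ misses $T$, so it lies in a clopen $V\subseteq S$ which misses $T$. But $g(V)\supseteq T_1$, contrary to the assumption that $T$ is secluded.
\end{proof}

\section{Continuum many independent obstructions}
\label{sec:combinatorics}

We now construct a partial order $\PP$ which is a finite support product of $\cc$ factors. It will be ccc and a union of $\aleph_1$ centered sets (Lemma \ref{lem:small}). On the other hand, the pattern of incompatibilities in any one factor cannot be reproduced by the remaining factors, even in countably many disjoint copies of their product (Lemma \ref{lem:independence}).

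\subsection{A labelled tree}

By recursion on $n<\omega$ we define finite sets $W_n$, $D_n$, $\Sigma_n$ and positive integers $c_n$, $\ell_n$. Put $\ell_{-1}=1$ and
\begin{align*}
W_n&=\{(m,\sigma,k)\mid m<n,\ \sigma\in\Sigma_m,\ k<n\},\\
D_n&=\mathcal{P}(n)\times\{\text{injective sequences from }W_n\}\times\prod_{m<n}\Sigma_m,\\
c_n&=(n+1)\,4^{|D_n|},\\
\ell_n&=2^{n+3}(n+1)\,c_n\,\ell_{n-1},\\
\Sigma_n&=\{\sigma\subseteq\ell_n\mid|\sigma|\leq c_n\}.
\end{align*}
The sequence of the $\ell_n$ is increasing, and
\begin{equation}
\label{eq:growth}
n\,c_m\,\ell_{m-1}\leq2^{-m-3}\ell_m\qquad\text{whenever }n\leq m.
\end{equation}

Let $J_n=\{n\}\times\Sigma_n\times\omega$ and $J=\bigcup_nJ_n$, so that $J$ is the increasing union of the finite sets $W_n$.

\begin{definition}
Let $\Theta$ be the set of injective sequences of elements of $J$, of any countable ordinal length, which have only finitely many terms in each $J_n$. We order $\Theta$ by $\sqsubseteq$ and call its elements \emph{nodes}. The \emph{label} $x_t\in\prod_n\Sigma_n$ of a node $t$ is defined as follows: $x_t(n)$ is the middle coordinate of the last term of $t$ lying in $J_n$, and is $\varnothing$ if there is no such term.
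\end{definition}

Note that $|\Theta|=\cc$. Write $t^{(n)}$ for the finite subsequence of $t$ consisting of its terms in $W_n$. If $t\sqsubseteq u$ then $t^{(n)}\sqsubseteq u^{(n)}$ for all $n$. If $t\not\sqsubseteq u$ then $t^{(n)}\not\sqsubseteq u^{(n)}$ for all sufficiently large $n$. Indeed, let $\xi\in\dom(t)$ be least such that $u(\xi)$ is undefined or differs from $t(\xi)$. It suffices that $W_n$ contain $t(\xi)$ and, if it is defined, $u(\xi)$.

\begin{lemma}
\label{lem:partition}
For every $\nu:\Theta\to\omega$ there are an $n<\omega$ and a finite chain $C\subseteq\nu^{-1}\{n\}$ such that $\{x_t(n)\mid t\in C\}=\Sigma_n$.
\end{lemma}

\begin{proof}
Let $L_n(t)=\{x_u(n)\mid u\sqsubseteq t\text{ and }\nu(u)=n\}$. If the lemma fails, then $L_n(t)\neq\Sigma_n$ for all $n$ and $t$. Assuming this, we construct nodes $t_0\sqsubseteq t_1\sqsubseteq\cdots$, beginning with $t_0=\varnothing$.

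Given $t_n$, let $\Theta_n$ be the set of nodes which extend $t_n$ without adding any term from $\bigcup_{m<n}J_m$. Choose $u_n\in\Theta_n$ with $|L_n(u_n)|$ as large as possible, and choose $\sigma_n\in\Sigma_n\setminus L_n(u_n)$. Let $t_{n+1}$ be $u_n$ followed by one new term of the form $(n,\sigma_n,k)$. Such a term exists because $u_n$ has only finitely many terms in $J_n$.

Let $t=\bigcup_nt_n$. The terms of $t$ in $J_n$ are those of $t_{n+1}$, so $t\in\Theta$ and $x_t(n)=\sigma_n$ for every $n$. Also $t\in\Theta_n$ for every $n$. For $n=\nu(t)$, however, $L_n(t)\supseteq L_n(u_n)\cup\{\sigma_n\}$, contradicting the choice of $u_n$.
\end{proof}

\subsection{The partial order $\PP$}

Fix a family $\langle Z_\alpha\mid\alpha<\cc\rangle$ of infinite subsets of $\omega$ with pairwise finite intersections.

\begin{definition}
Let $q$ be a partial function from $\cc\times\Theta$ to $2$. An \emph{obstruction of level $m$} in $q$ is a pair $(\alpha,C)$ such that $m\in Z_\alpha$, the set $C$ is a finite chain in $\Theta$, $q(\alpha,t)=1$ for all $t\in C$, and
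\[\bigcup_{t\in C}x_t(m)=\ell_m.\]
Let $\PP$ be the set of finite $q$ with no obstruction of any level, ordered by reverse inclusion. We say that $\alpha$ is \emph{active} in $q$ if $q(\alpha,t)=1$ for some $t$.
\end{definition}

Each obstruction involves a single $\alpha$, and it involves more than one node, since $c_m<\ell_m$.

Say that $n$ \emph{resolves} $q\in\PP$ if $|q|\leq n$ and, for all $(\alpha,t),(\beta,u)\in\dom(q)$,
\begin{itemize}
\item $Z_\alpha\cap n=Z_\beta\cap n$ implies $\alpha=\beta$, and
\item $t^{(n)}\sqsubseteq u^{(n)}$ implies $t\sqsubseteq u$.
\end{itemize}
Each $q\in\PP$ is resolved by all sufficiently large $n$. The \emph{$n$-code} of a pair $(\alpha,t)$ is
\[\mathrm{cd}_n(\alpha,t)=(Z_\alpha\cap n,\ t^{(n)},\ x_t\res n)\in D_n,\]
and the \emph{$n$-type} of $q$ is the set $\{(\mathrm{cd}_n(\alpha,t),q(\alpha,t))\mid(\alpha,t)\in\dom(q)\}$. This is a subset of $D_n\times2$, so there are at most $4^{|D_n|}$ $n$-types. If $n$ resolves $q$, then $\mathrm{cd}_n$ is injective on $\dom(q)$. Let $\PP(n,\tau)$ be the set of conditions which are resolved by $n$ and have $n$-type $\tau$. These countably many sets cover $\PP$.

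\begin{lemma}
\label{lem:amalgamation}
If $q_1,\dots,q_k\in\PP(n,\tau)$, then $q=q_1\cup\dots\cup q_k$ is a function with no obstruction of level less than $n$.
\end{lemma}

\begin{proof}
The type $\tau$ is the graph of a partial function from $D_n$ to $2$, and each $q_j$ agrees with $\tau\circ\mathrm{cd}_n$ on its domain. So $q$ is a function.

Suppose that $(\alpha,C)$ is an obstruction in $q$ of level $m<n$. For each $t\in C$ there is a pair $(\alpha_t,t')\in\dom(q_1)$ with the same $n$-code as $(\alpha,t)$, and $q_1(\alpha_t,t')=1$. As $n$ resolves $q_1$, the $\alpha_t$ all equal a single $\alpha'$, and $m\in Z_{\alpha'}$. If $t\sqsubseteq u$ lie in $C$, then $(t')^{(n)}=t^{(n)}\sqsubseteq u^{(n)}=(u')^{(n)}$, so $t'\sqsubseteq u'$. Finally, $x_{t'}(m)=x_t(m)$. Thus $(\alpha',\{t'\mid t\in C\})$ is an obstruction in $q_1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:small}
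Fix $n$ and $\tau$.
\begin{enumerate}
\item $\PP(n,\tau)$ can be partitioned into at most $\aleph_1$ classes so that the union of finitely many members of any one class lies in $\PP$.
\item For any $q_1,\dots,q_k\in\PP(n,\tau)$, not necessarily distinct, there is a set $K\subseteq\{1,\dots,k\}$ with $|K|\geq3k/4$ and $\bigcup_{j\in K}q_j\in\PP$. In particular, the union of any two members of $\PP(n,\tau)$ lies in $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:amalgamation}, only obstructions of levels $m\geq n$ need to be considered.

For (1), classify conditions by the set of lengths of the nodes occurring in them. This is a set of at most $n$ countable ordinals, so there are at most $\aleph_1$ classes. Distinct members of a chain have distinct lengths. Hence a chain of nodes occurring in members of one class has at most $n$ elements. By (\ref{eq:growth}), their labels at level $m\geq n$ cover at most $nc_m<\ell_m$ points.

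For (2), choose $z\in\prod_{m\geq n}\ell_m$ at random according to the product of the uniform measures. Say that $z$ \emph{avoids} $q_j$ if $z(m)\notin x_t(m)$ for every $m\geq n$ and every node $t$ occurring in $q_j$. By (\ref{eq:growth}), this fails with probability at most
\[\sum_{m\geq n}\frac{nc_m}{\ell_m}\leq\sum_{m\geq0}2^{-m-3}=\frac14.\]
So some $z$ avoids $q_j$ for at least $3k/4$ indices $j$. The point $z(m)$ witnesses that the union of these $q_j$ has no obstruction of level $m$.
\end{proof}

\begin{lemma}
\label{lem:independence}
Let $\alpha<\cc$. Suppose that for each $t\in\Theta$ we are given an $i_t<\omega$ and a $q_t\in\PP$ in which $\alpha$ is not active. Then there is a nonempty finite $C\subseteq\Theta$ such that
\begin{enumerate}
\item $i_t$ is the same for all $t\in C$, and $\bigcup_{t\in C}q_t\in\PP$;
\item the function with constant value $1$ on $\{\alpha\}\times C$ is not in $\PP$.
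\end{enumerate}
\end{lemma}

\begin{proof}
For each $t$, use almost disjointness to choose a $\nu(t)\in Z_\alpha$ which is at least $i_t$, resolves $q_t$, and lies in no $Z_\beta$ with $\beta$ active in $q_t$. By Lemma \ref{lem:partition}, there are an $n$ and a finite chain $C_0\subseteq\nu^{-1}\{n\}$ with $\{x_t(n)\mid t\in C_0\}=\Sigma_n$. In particular $n\in Z_\alpha$.

Color each $t\in C_0$ by the pair consisting of $i_t$ and the $n$-type of $q_t$. There are at most $c_n$ colors. We claim that, for some color, the sets $x_t(n)$ with $t$ of that color cover $\ell_n$. Otherwise, choose for each color a point which these sets omit. The chosen points form a member of $\Sigma_n$, which equals $x_t(n)$ for some $t\in C_0$. This set contains the point chosen for the color of $t$, which is absurd.

We may therefore fix a monochromatic $C\subseteq C_0$ with $|C|\leq\ell_n$ and $\bigcup_{t\in C}x_t(n)=\ell_n$. Clause (2) holds, and $i_t$ is constant on $C$. Let $q=\bigcup_{t\in C}q_t$. By Lemma \ref{lem:amalgamation}, $q$ is a function with no obstruction of level less than $n$. It has none of level $n$, since $n\notin Z_\beta$ for every $\beta$ active in $q$. Finally, at most $n\ell_n$ nodes occur in $q$. By (\ref{eq:growth}), their labels at a level $m>n$ cover at most $n\ell_nc_m\leq n\ell_{m-1}c_m<\ell_m$ points. So $q\in\PP$.
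\end{proof}

\section{A secluded retract}
\label{sec:construction}

\subsection{The construction}

Let $X$ be the set of functions $\cc\times\Theta\to2$ with no obstruction. This is a nonempty closed subspace of $2^{\cc\times\Theta}$. Let $\gamma:T\to X$ be its Gleason cover \cite{Gleason}: thus $T\in\ED$, and $\gamma$ is a continuous surjection which is irreducible, meaning that it maps no proper closed subset of $T$ onto $X$. Write $\mathrm{Clop}(T)$ for the complete Boolean algebra of clopen subsets of $T$.

For a finite partial function $w$ from $\cc\times\Theta$ to $2$, let
\[N_w=\{y\in T\mid w\subseteq\gamma(y)\}.\]
Extending by zeros shows that $N_w\neq\varnothing$ if and only if $w\in\PP$. Every nonempty open $U\subseteq T$ contains a nonempty $N_w$, since $X\setminus\gamma(T\setminus U)$ is open and nonempty. We abbreviate $\{y\in T\mid\gamma(y)(\alpha,t)=1\}$ by $N_{\alpha,t}$.

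The space $S$ will be built from the same factors as $T$, except that the $\alpha^{\mathrm{th}}$ factor may be active only inside a designated clopen set $o_\alpha$. We will arrange that the sets $o_\alpha$ run through all clopen neighborhoods of a copy of $T$ in $S$. Each new factor creates new neighborhoods, so the space and the copy of $T$ must be constructed together.

By recursion on $\delta\leq\cc$ we define
\begin{itemize}
\item a partial order $\QQ_\delta\subseteq\omega\times\PP$, with Boolean completion $B_\delta$;
\item a Boolean homomorphism $\pi_\delta:B_\delta\to\mathrm{Clop}(T)$, not required to be complete;
\item for $\delta<\cc$, an element $o_\delta\in B_\delta$ with $\pi_\delta(o_\delta)=1$.
\end{itemize}
The order is given by $(i,q)\leq(i',q')$ if and only if $i=i'$ and $q\supseteq q'$. We write $\|p\|$ for the nonzero element of the completion determined by a condition $p$. For $p=(i,q)$, put $p\res\alpha=(i,q\res(\alpha\times\Theta))$.

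\begin{definition}
$\QQ_\delta$ is the set of $p=(i,q)\in\omega\times\PP$ such that $\dom(q)\subseteq\delta\times\Theta$ and, for every $\alpha$ active in $q$, we have $p\res\alpha\in\QQ_\alpha$ and $\|p\res\alpha\|\leq o_\alpha$ in $B_\alpha$.
\end{definition}

For $\alpha\leq\delta$, it is immediate that $\QQ_\alpha\subseteq\QQ_\delta$ and that $p\res\alpha\in\QQ_\alpha$ for every $p\in\QQ_\delta$. The next lemma holds however the elements $o_\alpha$ are chosen.

\begin{lemma}
\label{lem:iteration}
Let $\alpha\leq\delta\leq\cc$.
\begin{enumerate}
\item If $(i,q_1),\dots,(i,q_k)\in\QQ_\delta$ and $q=q_1\cup\dots\cup q_k\in\PP$, then $(i,q)\in\QQ_\delta$.
\item $\QQ_\alpha$ is a complete suborder of $\QQ_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\delta$. Suppose that $\beta$ is active in $q$, and hence in some $q_j$. By the induction hypothesis, $(i,q)\res\beta\in\QQ_\beta$. It extends $(i,q_j)\res\beta$, so $\|(i,q)\res\beta\|\leq o_\beta$.

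By (1), two conditions are compatible exactly when their first coordinates agree and the union of their second coordinates lies in $\PP$. This does not depend on $\delta$. Moreover, if $p\in\QQ_\delta$ and $p'\leq p\res\alpha$ in $\QQ_\alpha$, then $p$ and $p'$ are compatible, since each obstruction involves only one ordinal. This proves (2).
\end{proof}

We accordingly regard $B_\alpha$ as a complete subalgebra of $B_\delta$. Define
\[b_{\alpha,t}=\bigvee\{\|(i,q)\|\mid(i,q)\in\QQ_{\alpha+1}\text{ and }q(\alpha,t)=1\}\in B_{\alpha+1}.\]
For a finite partial function $w$, let $b_w$ be the meet of the elements $b_{\alpha,t}$ with $w(\alpha,t)=1$ and the elements $\neg b_{\alpha,t}$ with $w(\alpha,t)=0$. Observe that $\|(i,q)\|\leq b_q$ for every condition $(i,q)$.

We now specify the $\pi_\delta$ and $o_\delta$. The homomorphisms will extend one another and satisfy
\begin{equation}
\label{eq:pi}
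\pi_{\alpha+1}(b_{\alpha,t})=N_{\alpha,t}\qquad(\alpha<\cc,\ t\in\Theta).
\end{equation}
We use two theorems of Sikorski \cite[\S 5]{Koppelberg}. The \emph{extension criterion} says that an assignment of values to an indexed family of generators of a Boolean algebra extends to a homomorphism if it sends to zero every finite meet of generators and their complements which equals zero. The \emph{extension theorem} says that a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra.

Fix a list $\langle A_\alpha\mid\alpha<\cc\rangle$ of the countable subsets of $\omega\times\PP$ in which each appears $\cc$ times.

\emph{The initial stage.} We have $B_0=\mathcal{P}(\omega)$. Let $\pi_0$ be the two-valued homomorphism given by a nonprincipal ultrafilter on $\omega$.

\emph{Limit stages.} Use the extension theorem to extend $\bigcup_{\alpha<\delta}\pi_\alpha$ to $B_\delta$.

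\emph{Successor stages.} Suppose that $\pi_\alpha$ is given. If $A_\alpha\subseteq\QQ_\alpha$ and $\pi_\alpha$ sends $\bigvee_{p\in A_\alpha}\|p\|$ to $1$, let $o_\alpha$ be this join. Otherwise let $o_\alpha=1$. This determines $\QQ_{\alpha+1}$. We claim that for every $a\in B_\alpha$ and every finite partial function $w$ from $\{\alpha\}\times\Theta$ to $2$,
\[a\wedge b_w=0\quad\text{implies}\quad\pi_\alpha(a)\cap N_w=\varnothing.\]
Indeed, suppose that $\pi_\alpha(a)\cap N_w\neq\varnothing$. Then $w\in\PP$, and $a\wedge o_\alpha\neq0$ because $\pi_\alpha(o_\alpha)=1$. Choose $(i,q)\in\QQ_\alpha$ with $\|(i,q)\|\leq a\wedge o_\alpha$. Then $(i,q\cup w)\in\QQ_{\alpha+1}$ and $\|(i,q\cup w)\|\leq a\wedge b_w$, proving the claim. The extension criterion and the extension theorem now give an extension $\pi_{\alpha+1}$ of $\pi_\alpha$ satisfying (\ref{eq:pi}).

This completes the recursion. Put $\QQ=\QQ_\cc$, $B=B_\cc$, and $\pi=\pi_\cc$. Let $S\in\ED$ be the Stone space of $B$, and let $s:T\to S$ be the map dual to $\pi$, so that $s^{-1}(b)=\pi(b)$ for all $b\in B$.

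\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
By Lemmas \ref{lem:small} and \ref{lem:iteration}(1), $\QQ$ is a countable union of sets of pairwise compatible conditions, and it is a union of at most $\aleph_1$ centered sets. Hence $S$ is ccc and has density at most $\aleph_1$. Every element of $B$ is a countable join of elements $\|p\|$, so $|B|\leq\cc$.

We next show that $s$ embeds $T$ as a retract of $S$. Define a continuous map $\mu:S\to2^{\cc\times\Theta}$ by letting $\mu(y)(\alpha,t)=1$ if and only if $y\in b_{\alpha,t}$. Its image lies in $X$. For if $b_w\neq0$, we may choose $(i,q)$ with $\|(i,q)\|\leq b_w$ and, by Lemma \ref{lem:iteration}(1), extend $q$ by zeros until its domain contains that of $w$. Then $w\subseteq q$, so $w\in\PP$.

By (\ref{eq:pi}), $\mu s=\gamma$. Since $S$ is projective, there is a continuous $r:S\to T$ with $\gamma r=\mu$, and then $\gamma rs=\gamma$. If $rs$ were not the identity, some nonempty clopen $U\subseteq T$ would satisfy $rs(U)\cap U=\varnothing$. We would then have $\gamma(U)\subseteq\gamma(T\setminus U)$, contradicting irreducibility. So $rs=\mathrm{id}_T$.

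The clopen sets $\|(i,\varnothing)\|$ have dense union in $S$, and $\pi$ sends each of them to zero. Hence $s(T)$ is nowhere dense.

It remains to show that $s(T)$ is secluded. Let $V\in B$ be disjoint from $s(T)$, so that $\pi(\neg V)=1$. Write $\neg V=\bigvee_{p\in A}\|p\|$ with $A\subseteq\QQ$ countable. As $\cc$ has uncountable cofinality, $A\subseteq\QQ_\delta$ for some $\delta<\cc$. There are infinitely many $\alpha\geq\delta$ with $A_\alpha=A$, and each of them satisfies $o_\alpha=\neg V$.

Suppose that $g:V\to T$ is continuous and that $g(V)\supseteq N_w$ for some $w\in\PP$. Fix an $\alpha$ with $o_\alpha=\neg V$ which does not occur in the domain of $w$. For each $t\in\Theta$ we have $w\cup\{((\alpha,t),1)\}\in\PP$, so $g(V)$ meets $N_{\alpha,t}$. We may therefore choose $p_t=(i_t,q_t)\in\QQ$ with
\[\|p_t\|\subseteq g^{-1}(N_{\alpha,t})\subseteq V.\]
The ordinal $\alpha$ is not active in $q_t$, for otherwise $\|p_t\|\leq o_\alpha=\neg V$. Let $C$ be given by Lemma \ref{lem:independence}. By its first clause and Lemma \ref{lem:iteration}(1), there is a point $y\in\bigcap_{t\in C}\|p_t\|$. Then $g(y)\in\bigcap_{t\in C}N_{\alpha,t}$. By the second clause, this intersection is empty, a contradiction.
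\end{proof}

From now on we identify $T$ with $s(T)$.

\begin{proof}[Proof of Theorem C]
For (1), let $P=\Lambda[S]/\Lambda[T]$, and suppose that a nonzero direct sum of copies of $P$ is isomorphic to $\bigoplus_j\Lambda[E_j]$, with each $E_j\in\ED$. Since $P$ is compact, it is a summand of a finite subsum, which has the form $\Lambda[E]$ with $E\in\ED$. Since $\Lambda[E]$ is compact, it is in turn a summand of some $P^m$. This contradicts Proposition \ref{prop:secluded}.

For (2), we use the following theorem of Kelley \cite{Kelley}. Let $\mathcal{F}$ be a nonempty subset of a Boolean algebra, and suppose that every sequence from $\mathcal{F}$ of finite length $k$ has a subsequence of length at least $\varepsilon k$ with nonzero meet. Then some finitely additive probability measure on the algebra gives every member of $\mathcal{F}$ measure at least $\varepsilon$.

By Lemmas \ref{lem:small}(2) and \ref{lem:iteration}(1), this applies with $\varepsilon=3/4$ to each nonempty set of the form
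\[\{\|p\|\mid p\in\QQ\cap(\{i\}\times\PP(n,\tau))\}.\]
We thus obtain Radon probability measures $\rho_j$ $(j<\omega)$ on $S$ such that every nonempty open set has $\rho_j$-measure at least $3/4$ for some $j$. If $f\in C(S)$ has norm one, then $f$ or $-f$ exceeds $2/3$ on a nonempty open set. For the corresponding $j$,
\[\left|\int f\,d\rho_j\right|\geq\frac34\cdot\frac23-\frac14=\frac14.\]
Hence $f\mapsto(\int f\,d\rho_j)_{j<\omega}$ is an isomorphic embedding of $C(S)$ into $\ell_\infty$.

Since $S\in\ED$, the Banach space $C(S)$ is injective \cite[\S 1.3]{Aviles}, so its image is complemented in $\ell_\infty$. The subspace of functions vanishing on $T$ is infinite-dimensional, and it is complemented in $C(S)$ by $f\mapsto f-f\circ r$. Lindenstrauss's theorem states that every infinite-dimensional complemented subspace of $\ell_\infty$ is isomorphic to $\ell_\infty$ \cite{Lindenstrauss}, and (2) follows.
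\end{proof}

\begin{proof}[Proof of Theorem A]
Clause (1) was proved in Section \ref{sec:algebra}, and it covers every countable $I$. If $I$ is uncountable, then $\beta I$ maps continuously onto $S$, since $S$ has density at most $\aleph_1$. This surjection splits. So $\Z[S]/\Z[T]$ is a summand of $\Z[\beta I]$, and by Theorem C it is not $\ED$-free.

It remains to count. For each $H\subseteq\cc$ of cardinality $\cc$, carry out the construction using only the factors indexed by $H$. This gives spaces $S_H$ and $T_H$ and a summand $P_H=\Z[S_H]/\Z[T_H]$ of $\Z[\beta\omega_1]$ which is not $\ED$-free.

Suppose that $H\setminus H'$ is infinite and that $P_H\cong P_{H'}$. Then $P_H$ is a summand of $\Z[S_{H'}]$. By Lemma \ref{lem:covering}, the image of some continuous $g:S_{H'}\to T_H$ contains a nonempty set $N_w$. Fix an $\alpha\in H\setminus H'$ which does not occur in the domain of $w$. No condition used to build $S_{H'}$ has $\alpha$ active. Choosing conditions $p_t$ with $\|p_t\|\subseteq g^{-1}(N_{\alpha,t})$, we obtain a contradiction from Lemma \ref{lem:independence} exactly as in the last paragraph of the proof of Theorem B.

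Finally, there are $2^\cc$ subsets of $\cc$ of cardinality $\cc$ with pairwise infinite differences: identify $\cc$ with $\cc\times2\times\omega$, and take the sets $\{(\xi,h(\xi),k)\mid\xi<\cc,\ k<\omega\}$ for $h:\cc\to2$.
\end{proof}

\section{Conclusion}

The question of Clausen and Scholze has a weaker form which our examples do not settle, since the group $P=\Z[S]/\Z[T]$ is free on a \emph{profinite} set. To see this, take an infinite $A\subseteq\omega$ with $\pi_0(A)=0$. The corresponding clopen subset of $S$ misses $T$ and maps onto $\beta A$. Hence $\Z[\beta\N]$ is a summand of $P$, and so $P\cong P\oplus\Z\cong\Z[S/T]$. Thus $S/T$ is a profinite set whose free condensed abelian group is projective but is not isomorphic to that of any extremally disconnected space.

\begin{question}
Is every compact projective condensed abelian group isomorphic to $\Z[X]$ for some profinite set $X$?
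\end{question}

Our obstruction persists under direct sums, by Theorem C(1). We do not know whether every obstruction to freeness does.

\begin{question}
If $P$ is a compact projective condensed abelian group and $P\oplus P$ is $\ED$-free, must $P$ be $\ED$-free?
\end{question}

\end{document}
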